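\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\BZ{{\mathbf{Z}}}
\def\BQ{{\mathbf{Q}}}
\def\CT{{\mathcal{T}}}
\def\Ga{{\mathfrak{a}}}
\def\Gm{{\mathfrak{m}}}
\def\Gp{{\mathfrak{p}}}
\def\Ext{\operatorname{Ext}\nolimits}
\def\Tor{\operatorname{Tor}\nolimits}
\def\Spec{\operatorname{Spec}\nolimits}
\def\gldim{\operatorname{gldim}\nolimits}
\def\mMod{\operatorname{\!-mod}\nolimits}
\def\mperf{\operatorname{\!-perf}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Noetherian algebras of infinite derived dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field of characteristic zero, we construct a finitely presented
simple noetherian domain whose bounded derived category has infinite
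dimension. This answers a question of Rouquier. The algebra has polynomial
growth and finite injective dimension, and its bounded derived category
does not even have a classical generator. We show also that finiteness of
the dimension can be lost by factoring out one central element from a
finitely presented noetherian algebra of finite global dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Building on work of Bondal and Van den Bergh \cite{BoVdB}, Rouquier
attached a dimension to every triangulated category \cite{Ro}. He showed
that $D^b(A\mMod)$ has finite dimension when $A$ is a finite dimensional
algebra, a noetherian ring of finite global dimension, or a finitely
generated commutative algebra over a perfect field. He then asked whether
the dimension can be infinite for a finitely generated algebra over a
field \cite[last Remark of \S 7.1]{Ro}.

The commutative result has since been extended to arbitrary ground fields
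\cite{IyTa1} and to quasi-excellent rings of finite Krull dimension
\cite{Ao}. Over a perfect field, it holds for algebras that are finite over
a finitely generated center \cite{ElLuSc}. On the other hand, the dimension
is infinite for a commutative noetherian ring whose regular locus is not
open \cite{IyTa2}. Such rings exist \cite{Ho}, but they are never finitely
generated over a field.

We show that Rouquier's finiteness theorem fails for noncommutative
algebras, even under strong finiteness assumptions. Given a field of
characteristic $0$, there is a {\em finitely presented simple noetherian
domain} $A$, of finite Gelfand-Kirillov dimension and finite injective
dimension, such that $D^b(A\mMod)$ has no classical generator
(Theorem \ref{main}). So, $\dim D^b(A\mMod)=\infty$. We are not aware of an
earlier example among finitely generated noetherian algebras.

It follows that $D^b(A\mMod)$ is not the category of perfect complexes of
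any dg algebra, and that $A$ has no noncommutative resolution
(Corollary \ref{resolution}). Yet $A$ is a complete intersection: it is the
quotient of a finitely presented noetherian algebra $\Lambda$ of finite
global dimension by a regular sequence $t_1,t_2,t_3$ of central elements.
The dimension is already infinite for the hypersurface
$\Lambda/(t_1+t_2+t_3)$.

\medskip
The algebra $\Lambda$ is a skew group ring $R\rtimes G$. The ring $R$ is
obtained from a smooth affine variety by blowing up three infinite families
of subvarieties, each indexed by $\BZ$. The group $G$ consists of the
elements of $\BZ^3$ with sum zero, and it shifts the indices. It acts
transitively on pairs of indices from two distinct families, and this gives
a finite presentation. It has infinitely many orbits on triples. Every
triple carries a singular point of the hypersurface, and we show that a
finitely generated module can detect only finitely many orbits of these
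points.

Several ingredients are borrowed. Infinite affine blow-ups at critically
dense sets of points were shown to be noetherian by Artin, Small and Zhang
\cite[Theorem 1.5]{ArSmZh}, cf also \cite[\S 7]{Rog} and \cite{NeSi}.
Our three families meet each other, and this calls for a different proof.
Making a large noetherian ring finitely generated by adjoining operators
goes back at least to Resco and Small \cite{ReSm}. The use of three
factors and a sum zero condition is modelled on Stallings' group \cite{St}.
The final step is an equivariant form of the argument of Iyengar and
Takahashi \cite{IyTa2}.

\smallskip
The scope of the result is limited in two ways. In positive characteristic,
we need a ground field of transcendence degree at least $6$. Also, we settle
only this one question of \cite{Ro}. We prove nothing about the deeper
problem that motivated that paper, the invariance of the number of
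non-projective simple modules under stable equivalences.

\medskip
The ring $R$ is constructed in \S\ref{secblowup}. The main point there is
that it is noetherian (Theorem \ref{noetherian}). In \S\ref{secskew}, we
resolve modules over skew group rings by induced modules and we establish
the ring theoretic properties of $\Lambda$ and $A$. In \S\ref{secdim}, we
attach a finite set of integers to every bounded complex and we deduce the
main Theorem.

\section{Notations and terminology}
We fix a field $k$. Modules are left modules and {\em noetherian} means
left and right noetherian. Given $A$ a noetherian ring, $A\mMod$ is the
category of finitely generated $A$-modules and $A\mperf$ is the full
subcategory of perfect complexes in $D^b(A\mMod)$.

\smallskip
Let $C$ be an object of a triangulated category $\CT$. We write
$\langle C\rangle_d$ for the full subcategory of direct summands of iterated
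extensions of $d$ objects, each a finite direct sum of shifts of $C$. The
{\em dimension} of $\CT$ is the infimum of the $d\ge 0$ such that
$\CT=\langle C\rangle_{d+1}$ for some $C$. We call $C$ a {\em classical
generator} if no proper thick subcategory of $\CT$ contains it. A category
with no classical generator has infinite dimension.

\smallskip
Let $G$ be a free abelian group of finite rank acting on a commutative ring
$S$. The skew group ring is $S\rtimes G=\bigoplus_{m\in G}ST^m$, with
$T^ms=m(s)T^m$. This is an iterated skew Laurent extension of $S$, so it is
noetherian (resp. a domain) when $S$ is \cite[Theorem 1.4.5]{McRo}. It has
an anti-automorphism $sT^m\mapsto T^{-m}s$, so its left and right
homological properties agree.

\smallskip
The letters $i$ and $j$ denote elements of $\{1,2,3\}$.

\section{Infinite blow-ups}
\label{secblowup}
\subsection{Generic parameters}

Let $\alpha_i,\beta_i\in k^\times$. Given $n=(n_1,n_2,n_3)\in\BZ^3$, we put
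$$\xi_n=(\alpha_1^{n_1},\beta_1^{n_1},\alpha_2^{n_2},\beta_2^{n_2},
\alpha_3^{n_3},\beta_3^{n_3}).$$

\begin{defi}
The family $(\alpha_i,\beta_i)_i$ is generic if, for every non-zero Laurent
polynomial $h$ in six variables over $k$, there is an integer $N$ such that
$h(\xi_n)\not=0$ whenever $|n_1|,|n_2|,|n_3|\ge N$.
\end{defi}

The six members of a generic family are multiplicatively independent: take
$h=\mu-1$, with $\mu\not=1$ a monomial, and $n_1=n_2=n_3$.

We will use the finiteness theorem for unit equations
(cf \cite[Theorem 1.1]{EvScSc}). Given a finitely generated subgroup $U$ of
$\BQ^\times$ and $c_1,\ldots,c_r\in\BQ^\times$, there are only finitely many
$(z_1,\ldots,z_r)\in U^r$ such that $c_1z_1+\cdots+c_rz_r=1$ and no
non-empty subsum of the left hand side is zero.

\begin{lemma}
\label{generic}
If $k$ has characteristic $0$, then six distinct prime numbers form a
generic family. In any characteristic, so do six elements that are
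algebraically independent over the prime field.
\end{lemma}

\begin{proof}
Let $F$ be the subfield of $k$ generated by the six elements. Expanding the
coefficients of $h$ in a basis of $k$ over $F$, we reduce to the case where
$h=\sum_\mu c_\mu\mu$ with $c_\mu\in F^\times$, the sum running over a finite
non-empty set of monomials.

In the first case, $F=\BQ$. Assume $h(\xi_n)=0$ and pick a minimal non-empty
vanishing subsum of $\sum_\mu c_\mu\mu(\xi_n)$. It involves two distinct
monomials $\mu$ and $\nu$. Dividing it by $-c_\nu\nu(\xi_n)$ gives a solution
with no vanishing subsum of one of finitely many unit equations. So,
$(\mu/\nu)(\xi_n)$ lies in a finite set that depends only on $h$. We have
$$(\mu/\nu)(\xi_n)=\prod_i\alpha_i^{e_in_i}\beta_i^{e'_in_i}$$
with $(e_i,e'_i)\not=(0,0)$ for some $i$. Unique factorization bounds the
corresponding $|n_i|$ in terms of $h$.

In the second case, we can assume that the $c_\mu$ are polynomials in the
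$\alpha_i$ and $\beta_i$ over the prime field. Let $N$ be larger than their
degrees. If $|n_i|\ge N$ for all $i$, then the Laurent polynomials
$c_\mu\mu(\xi_n)$ have pairwise disjoint sets of monomials. Their sum is
therefore non-zero.
\end{proof}

From now on, we fix a generic family $(\alpha_i,\beta_i)_i$.

\subsection{Local structure}
\subsubsection{}
Let $B=k[t_i,x_i^{\pm1},y_i^{\pm1}]_{1\le i\le 3}$. For $n\in\BZ$, we put
$$f_{i,n}=t_i-(\alpha_i^nx_i-1)^2\quad\text{and}\quad
g_{i,n}=\beta_i^ny_i-1.$$
We define a commutative ring
$$R=B[u_{i,n}]_{1\le i\le 3,\ n\in\BZ}\,/\,(g_{i,n}u_{i,n}-f_{i,n})_{i,n}.$$

For $n\not=n'$, the elements $g_{i,n}$ and $g_{i,n'}$ generate the unit
ideal of $B$, since $\beta_i$ is not a root of unity. Given $\Gp$ a prime
ideal of $R$, let $I(\Gp)$ be the set of $i$ such that $g_{i,n}\in\Gp$ for
some $n$. That integer $n$ is unique and we denote it by $n_i(\Gp)$.

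\begin{lemma}
\label{local}
Let $\Gp$ be a prime ideal of $R$. Put $n_i=n_i(\Gp)$ and $z_i=u_{i,n_i}$
for $i\in I(\Gp)$, and put $z_i=t_i$ for $i\not\in I(\Gp)$. Then, $R_\Gp$ is
a localization of the polynomial ring over $k$ in the nine variables
$x_i,y_i,z_i$. For $i\in I(\Gp)$, we have
\begin{equation}
\label{quadric}
t_i=(\alpha_i^{n_i}x_i-1)^2+(\beta_i^{n_i}y_i-1)z_i.
\end{equation}
\end{lemma}

\begin{proof}
Invert the elements $g_{i,n}$ that are not in $\Gp$. The corresponding
relations eliminate the corresponding generators $u_{i,n}$. The relations
left are the equations (\ref{quadric}), and they eliminate $t_i$ for
$i\in I(\Gp)$.
\end{proof}

\subsubsection{}
We put
$$t=t_1+t_2+t_3,\quad H=R/(t)\quad\text{and}\quad S=R/(t_1,t_2,t_3).$$

\begin{lemma}
\label{domain}
The sequence $t_1,t_2,t_3$ is regular in $R$. The rings $R$, $H$ and $S$ are
domains. They embed in the localizations of $B$, $B/(t)$ and
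$B/(t_1,t_2,t_3)$ respectively at the elements $g_{i,n}$.
\end{lemma}

\begin{proof}
Equation (\ref{quadric}) makes $k[x_i,y_i,z_i]$ a free module of rank $2$
over $k[t_i,y_i,z_i]$. By Lemma \ref{local}, it follows that $R$ is flat over
$k[t_1,t_2,t_3,y_1,y_2,y_3]$. So, $t_1,t_2,t_3$ is a regular sequence.
Furthermore, if $\Ga$ is one of the ideals $0$, $(t)$ or $(t_1,t_2,t_3)$ of
$B$, then the $g_{i,n}$ act injectively on $R/\Ga R$. After inverting them
all, the map $B/\Ga\to R/\Ga R$ becomes an isomorphism.
\end{proof}

\subsection{The noetherian property}
\subsubsection{}
The next Lemma says that, over a given algebra of finite type, the blow-ups
with large indices create no torsion.

\begin{lemma}
\label{transverse}
Let $D$ be a finitely generated commutative $B$-algebra. There is an integer
$N(D)$ with the following property. Given $I\subset\{1,2,3\}$ and integers
$n_i$ with $|n_i|\ge N(D)$ for $i\in I$, the element
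$\prod_{i\in I}g_{i,n_i}$ acts injectively on
$$D[u_i]_{i\in I}\,/\,(g_{i,n_i}u_i-f_{i,n_i})_{i\in I}.$$
\end{lemma}

\begin{proof}
We can fix $I$. Let $O=k[a_i^{\pm1},b_i^{\pm1}]_{i\in I}$, let
$$E=(D\otimes_kO)[u_i]_{i\in I}\,/\,
\bigl((b_iy_i-1)u_i-t_i+(a_ix_i-1)^2\bigr)_{i\in I}$$
and let $\gamma=\prod_{i\in I}(b_iy_i-1)$.

The $i$-th relation is a quadratic polynomial in $a_i$ over
$D'=D[b_i^{\pm1},u_i]_{i\in I}$, with invertible leading coefficient $x_i^2$.
So, $E$ is a localization of a $D'$-algebra that is free as a module, hence
$E$ is flat over $D'$. The element $b_iy_i-1$ acts injectively on $D'$, since
its leading coefficient in $b_i$ is invertible. We obtain an exact sequence
$$0\to E\xrightarrow{\gamma}E\to E/\gamma E\to 0.$$

The algebra $E/\gamma E$ is finitely generated over the noetherian domain
$O$. By generic freeness \cite[Theorem 14.4]{Ei}, there is a non-zero
$h\in O$ such that $(E/\gamma E)[h^{-1}]$ is a free $O[h^{-1}]$-module.
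Consider the map $O\to k$ given by $a_i\mapsto\alpha_i^{n_i}$ and
$b_i\mapsto\beta_i^{n_i}$. The parameters being generic, it does not kill
$h$ when all the $|n_i|$ are large. In that case,
$\Tor_1^O(E/\gamma E,k)=0$, so $\gamma$ acts injectively on $E\otimes_Ok$.
This is the ring of the Lemma.
\end{proof}

\subsubsection{}
Lemma \ref{transverse} gives no information at a point where some indices
are large and others are small. We get around this by applying it at four
successive scales.

\begin{thm}
\label{noetherian}
The ring $R$ is noetherian and $\gldim R\le 9$.
\end{thm}

\begin{proof}
For $N\ge 0$, let $R_N$ be the commutative $B$-algebra defined by the
generators $u_{i,n}$ and the relations $g_{i,n}u_{i,n}=f_{i,n}$ with $|n|<N$.
It is finitely generated over $k$.

Let $J$ be an ideal of $R$. Let $J_N$ be its inverse image in $R_N$ and let
$D_N=R_N/J_N$. We have
\begin{equation}
\label{tail}
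R/J_NR=D_N[u_{i,n}]_{|n|\ge N}\,/\,(g_{i,n}u_{i,n}-f_{i,n})_{|n|\ge N}.
\end{equation}
Choose integers $0=N_0<N_1<\cdots<N_4$ with $N_{s+1}\ge N(D_{N_s})$ for
$0\le s\le 3$. We will show that $J=J_{N_3}R$.

Let $\Gm$ be a maximal ideal of $R$. There are at most three integers
$|n_i(\Gm)|$, so one of the four intervals $[N_s,N_{s+1})$ contains none of
them. Fix such an $s$ and put $N=N_s$. Let $I$ be the set of $i\in I(\Gm)$
such that $n_i=n_i(\Gm)$ satisfies $|n_i|\ge N$. For $i\in I$, we have
$|n_i|\ge N_{s+1}\ge N(D_N)$.

Consider the elements $g_{i,n}$ with $|n|\ge N$. Apart from the $g_{i,n_i}$
with $i\in I$, they are invertible at $\Gm$. So, (\ref{tail}) shows that
$(R/J_NR)_\Gm$ is a localization of
$$D_N[u_i]_{i\in I}\,/\,(g_{i,n_i}u_i-f_{i,n_i})_{i\in I}.$$
By Lemma \ref{transverse}, every $g_{i,n}$ with $|n|\ge N$ therefore acts
injectively on $(R/J_NR)_\Gm$.

Let $z\in J$. There is a product $\pi$ of elements $g_{i,n}$ with $|n|\ge N$
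such that $\pi z$ is in the image of $R_N$. Since $\pi z\in J$, it is in the
image of $J_N$. So, $\pi z$ vanishes in $(R/J_NR)_\Gm$, and hence so does
$z$. We deduce that $J_\Gm=(J_NR)_\Gm\subset (J_{N_3}R)_\Gm$.

This holds for all $\Gm$, so $J=J_{N_3}R$ is finitely generated. Finally,
the local rings of $R$ are regular of dimension at most $9$ by
Lemma \ref{local}.
\end{proof}

\section{Skew group rings}
\label{secskew}
\subsection{D\'evissage}
The following Lemma is a form of Waldhausen's Mayer-Vietoris presentations
\cite{Wa}. We include a proof.

\begin{lemma}
\label{MV}
Let $P$ be a noetherian ring, $\sigma$ an automorphism of $P$ and
$Q=P[T^{\pm1};\sigma]$. Given $M\in Q\mMod$, there are $N_0,N_1\in P\mMod$
and an exact sequence
$$0\to Q\otimes_PN_1\to Q\otimes_PN_0\to M\to 0.$$
\end{lemma}

\begin{proof}
Write $M=F/K$, with $F$ free on $e_1,\ldots,e_r$, and denote by $\bar{w}$
the image in $M$ of $w\in F$. Multiplying generators of $K$ by powers of
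$T$, we find $d\ge 0$ such that $K$ is generated by elements of
$$F'=\sum_{0\le a\le d}\ \sum_{1\le l\le r}PT^ae_l.$$
Let $N_0$ be the image of $F'$ in $M$ and let $N_1=N_0\cap T^{-1}N_0$. These
are finitely generated $P$-modules. Define
$$\partial:Q\otimes_PN_1\to Q\otimes_PN_0,\quad
q\otimes v\mapsto q\otimes v-qT^{-1}\otimes Tv.$$
This map is injective, as it does not change the term of highest degree in
$T$. Let $M'$ be its cokernel. Multiplication induces a map $\rho:M'\to M$.

Let $\phi:F\to M'$ be the $Q$-linear map sending $e_l$ to
$1\otimes\bar{e}_l$. For $0\le a<d$, we have $T^a\bar{e}_l\in N_1$, hence
$T\otimes T^a\bar{e}_l=1\otimes T^{a+1}\bar{e}_l$ in $M'$. By induction on
$a$ and $P$-linearity, we get $\phi(w)=1\otimes\bar{w}$ for all $w\in F'$.
So, $\phi$ is onto and vanishes on $K$. It induces a surjection $M\to M'$
that is right inverse to $\rho$. Hence, $\rho$ is an isomorphism.
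\end{proof}

Induction along a skew Laurent extension is exact. Two applications of
Lemma \ref{MV} give

\begin{cor}
\label{induced}
Let $P$ be a commutative noetherian ring with an action of $\BZ^2$ and let
$Q=P\rtimes\BZ^2$. Given $M\in Q\mMod$, there are exact sequences
$$0\to M_1\to M_0\to M\to 0\quad\text{and}\quad
0\to Q\otimes_PN_{a1}\to Q\otimes_PN_{a0}\to M_a\to 0$$
for $a\in\{0,1\}$, with $N_{a0},N_{a1}\in P\mMod$.
\end{cor}

\begin{rem}
Assume $D^b(P\mMod)=\langle C\rangle_d$. By Corollary \ref{induced}, every
finitely generated $Q$-module lies in $\langle Q\otimes_PC\rangle_{4d}$. A
bounded complex is an extension of two complexes with zero differential, so
$D^b(Q\mMod)=\langle Q\otimes_PC\rangle_{8d}$. This is why we need a
coefficient ring that is not finitely generated.
\end{rem}

\subsection{The algebras $\Lambda$ and $A$}
\subsubsection{}
Let $G=\{m\in\BZ^3\mid m_1+m_2+m_3=0\}\simeq\BZ^2$. It acts on the
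$k$-algebra $R$ by
$$m(t_i)=t_i,\quad m(x_i)=\alpha_i^{m_i}x_i,\quad
m(y_i)=\beta_i^{m_i}y_i,\quad m(u_{i,n})=u_{i,n+m_i}.$$
Indeed, $m(f_{i,n})=f_{i,n+m_i}$ and $m(g_{i,n})=g_{i,n+m_i}$.
We put $\Lambda=R\rtimes G$. The $t_i$ are central in $\Lambda$ and we put
$$\Gamma=\Lambda/(t)=H\rtimes G\quad\text{and}\quad
A=\Lambda/(t_1,t_2,t_3)=S\rtimes G.$$

\begin{prop}
\label{homological}
The algebras $\Lambda$, $\Gamma$ and $A$ are noetherian domains and the
sequence $t_1,t_2,t_3$ is regular in $\Lambda$. We have
$\gldim\Lambda\le 11$, and $A$ has injective dimension at most $8$ on both
sides.
\end{prop}

\begin{proof}
The first sentence follows from Lemma \ref{domain} and
Theorem \ref{noetherian}. A $\Lambda$-module induced from $R$ has projective
dimension at most $9$, so $\gldim\Lambda\le 11$ by Corollary \ref{induced}.

The local rings of $S$ are complete intersections of dimension at most $6$,
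hence are Gorenstein. Since $A$ is a free $S$-module, we have
$\Ext^r_A(A\otimes_SN,A)=\Ext^r_S(N,A)=0$ for $N\in S\mMod$ and $r>6$.
Corollary \ref{induced} gives $\Ext_A^r(M,A)=0$ for $M\in A\mMod$ and $r>8$.
\end{proof}

\subsubsection{}
\begin{prop}
\label{presentation}
The algebras $\Lambda$, $\Gamma$ and $A$ are finitely presented.
\end{prop}

\begin{proof}
It is enough to deal with $\Lambda$. The algebra $B\rtimes G$ is finitely
presented. Let $\epsilon_i$ be a generator of the cyclic group
$\{m\in G\mid m_i=0\}$. Let $\Lambda'$ be the $k$-algebra obtained from
$B\rtimes G$ by adjoining $v_1,v_2,v_3$, with the following finitely many
relations:
\begin{itemize}
\item $v_i$ commutes with $t_j$, $x_j$, $y_j$ and $v_j$, for all $j$;
\item $v_i$ commutes with $T^{\epsilon_i}$;
\item $g_{i,0}v_i=f_{i,0}$.
\end{itemize}
There is a morphism $\Lambda'\to\Lambda$ sending $v_i$ to $u_{i,0}$. Let us
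construct its inverse.

Given $n\in\BZ$, put $v_{i,n}=T^mv_iT^{-m}$, where $m\in G$ satisfies
$m_i=n$. This does not depend on the choice of $m$. The element $v_{i,n}$
commutes with $B$ and $g_{i,n}v_{i,n}=f_{i,n}$.

Let $c=[v_{i,n},v_{j,n'}]$. If $i\not=j$, there is $m\in G$ with $m_i=n$ and
$m_j=n'$, so $c=T^m[v_i,v_j]T^{-m}=0$. If $i=j$ and $n\not=n'$, we have
$g_{i,n}c=[f_{i,n},v_{i,n'}]=0$ and likewise $g_{i,n'}c=0$. Since $g_{i,n}$
and $g_{i,n'}$ generate the unit ideal of $B$, we get $c=0$ again.

So, $u_{i,n}\mapsto v_{i,n}$ defines a morphism $R\to\Lambda'$ that turns
the action of $m\in G$ into conjugation by $T^m$. It extends to the required
inverse $\Lambda\to\Lambda'$.
\end{proof}

\begin{prop}
\label{growth}
The algebras $\Lambda$, $\Gamma$ and $A$ have Gelfand-Kirillov dimension at
most $14$.
\end{prop}

\begin{proof}
Again, we need only consider $\Lambda$. It is generated by the elements
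$t_i$, $x_i^{\pm1}$, $y_i^{\pm1}$, $u_{i,0}$ and $T^{\pm\epsilon_i}$. A word
of length at most $\ell$ in these generators is a scalar multiple of an
element $\mu T^m$, where $|m_i|\le\ell$ for all $i$ and $\mu$ is a product of
at most $\ell$ factors $t_i$, $x_i^{\pm1}$, $y_i^{\pm1}$ or $u_{i,n}$ with
$|n|\le\ell$.

Left multiplication by $\prod_i\prod_{|n|\le\ell}g_{i,n}^\ell$ is injective.
It sends such a word to an element of $BT^m$ in which the exponents of $t_i$
and $x_i$ are $O(\ell)$ and those of $y_i$ are $O(\ell^2)$. There are
$O(\ell^2)$ possible values for $m$. So, these words span a space of
dimension $O(\ell^{3+3+6+2})$.
\end{proof}

\subsubsection{}
\begin{prop}
\label{simple}
The algebra $A$ is simple.
\end{prop}

\begin{proof}
Let $L=k[x_i^{\pm1},y_i^{\pm1}]_i\subset S$. By Lemma \ref{domain}, a
non-zero two-sided ideal of $A$ has a non-zero intersection with
$L\rtimes G$. So, it is enough to show that $L\rtimes G$ is simple.

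That algebra has a basis of invertible elements $x^ey^{e'}T^m$, with
$e,e'\in\BZ^3$ and $m\in G$. Conjugation by $x_i$ multiplies such an element
by $\alpha_i^{-m_i}$. Conjugation by $T^{m'}$ multiplies it by
$\prod_i\lambda_i^{m'_i}$, where $\lambda_i=\alpha_i^{e_i}\beta_i^{e'_i}$.
If all these scalars are $1$, then $m=0$ and $\lambda_1=\lambda_2=\lambda_3$,
so $e=e'=0$ by multiplicative independence. It follows that distinct basis
elements have distinct systems of eigenvalues. A two-sided ideal is thus
spanned by the basis elements it contains.
\end{proof}

\section{Dimension of the derived category}
\label{secdim}
\subsection{Singular supports}
\subsubsection{}
Given $n\in\BZ^3$, there is a unique morphism of $k$-algebras $R\to k$ with
$$x_i\mapsto\alpha_i^{-n_i},\quad y_i\mapsto\beta_i^{-n_i}\quad\text{and}
\quad u_{i,n_i}\mapsto 0.$$
It kills the $t_i$. We denote its kernel by $\Gm_n$ and we put
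$k_n=R/\Gm_n$, a module over $S$ and over $H$. Note that $n_i(\Gm_n)=n_i$
and that $m(\Gm_n)=\Gm_{n+m}$ for $m\in G$.

\begin{lemma}
\label{Tor}
\begin{itemize}
\item[(i)] We have $\Tor_r^H(k_n,k_n)\not=0$ for all $r\ge 0$ and
$n\in\BZ^3$.
\item[(ii)] Let $N\in H\mMod$. There is a finite subset $F$ of $\BZ^3$ such
that $\Tor_r^H(k_n,N)=0$ for all $r>8$ and $n\not\in F$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{quadric}), the non-zero element $t$ lies in the square of the
maximal ideal of the regular local ring $R_{\Gm_n}$. So, $H_{\Gm_n}$ is not
regular and its residue field has infinite projective dimension. This
gives (i).

We view $\Spec H$ as a subset of $\Spec R$. Let $\Gp\in\Spec H$ and assume
there is $i\not\in I(\Gp)$. In the coordinates of Lemma \ref{local}, $t$ is
the sum of $z_i$ and of a polynomial in the other variables. So, $H_\Gp$ is
a localization of a polynomial ring in eight variables.

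Let $\Omega$ be an eighth syzygy of $N$ in a resolution by finitely
generated free $H$-modules. The set $Z$ of primes at which $\Omega$ is not
free is closed. By the previous paragraph, $I(\Gp)=\{1,2,3\}$ for every
$\Gp\in Z$. Since $H$ is noetherian (Theorem \ref{noetherian}), $Z$ has
finitely many minimal elements $\Gp$. Let $F$ be the set of the
corresponding triples $(n_1(\Gp),n_2(\Gp),n_3(\Gp))$.

If $\Gm_n\in Z$, then $\Gm_n$ contains one of these primes $\Gp$. It
contains therefore $g_{i,n_i(\Gp)}$ for all $i$, so $n_i=n_i(\Gp)$ and
$n\in F$. Hence, $\Omega$ is free at $\Gm_n$ for $n\not\in F$, and (ii)
follows.
\end{proof}

\subsubsection{}
\begin{defi}
The singular support of $C\in D^b(\Gamma\mMod)$ is the set $\Sigma(C)$ of
integers $c$ such that $k_{(c,0,0)}\otimes^{\mathbf{L}}_HC$ has non-zero
cohomology in infinitely many degrees.
\end{defi}

Given a subset $X$ of $\BZ$, the objects $C$ with $\Sigma(C)\subset X$ form
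a thick subcategory. So do the objects with finite singular support.

For $c\in\BZ$, we put $V_c=\Gamma\otimes_Hk_{(c,0,0)}$. This module is killed
by the $t_i$, so it is a cyclic $A$-module.

\begin{prop}
\label{finite}
The set $\Sigma(C)$ is finite for every $C\in D^b(\Gamma\mMod)$. We have
$c\in\Sigma(V_c)$ for every $c\in\BZ$.
\end{prop}

\begin{proof}
Let $N\in H\mMod$. As an $H$-module, $\Gamma\otimes_HN$ is the direct sum of
the twists $T^m\otimes N$ for $m\in G$. Transport of structure gives
$\Tor_r^H(k_n,T^m\otimes N)\simeq\Tor_r^H(k_{n-m},N)$. So,
\begin{equation}
\label{sum}
\Tor_r^H(k_{(c,0,0)},\Gamma\otimes_HN)\simeq
\bigoplus_{n_1+n_2+n_3=c}\Tor_r^H(k_n,N).
\end{equation}
Taking $N=k_{(c,0,0)}$ and using Lemma \ref{Tor} (i), we get
$c\in\Sigma(V_c)$.

For an arbitrary $N$, take $F$ as in Lemma \ref{Tor} (ii). Then, (\ref{sum})
shows that $\Sigma(\Gamma\otimes_HN)$ is contained in the finite set
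$\{n_1+n_2+n_3\mid n\in F\}$. By Corollary \ref{induced}, a thick subcategory
that contains all the $\Gamma\otimes_HN$ contains all finitely generated
$\Gamma$-modules. It is thus equal to $D^b(\Gamma\mMod)$.
\end{proof}

\subsection{Generators}
\subsubsection{}
We can now answer Rouquier's question.

\begin{thm}
\label{main}
Let $k$ be a field of characteristic $0$, or of transcendence degree at
least $6$ over its prime field. There is a $k$-algebra $\Lambda$ with a
regular sequence of central elements $t_1,t_2,t_3$ such that the following
holds for $\Gamma=\Lambda/(t_1+t_2+t_3)$ and $A=\Lambda/(t_1,t_2,t_3)$.
\begin{itemize}
\item[(i)] The algebras $\Lambda$, $\Gamma$ and $A$ are finitely presented
noetherian domains of finite Gelfand-Kirillov dimension.
\item[(ii)] The algebra $\Lambda$ has finite global dimension. The algebra
$A$ is simple and has finite injective dimension on both sides.
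\item[(iii)] For $Q\in\{\Gamma,A\}$, neither $D^b(Q\mMod)$ nor
$D^b(Q\mMod)/Q\mperf$ has a classical generator.
\end{itemize}
In particular, $\dim D^b(A\mMod)=\dim D^b(\Gamma\mMod)=\infty$.
\end{thm}

\begin{proof}
A generic family exists by Lemma \ref{generic}. Propositions
\ref{homological}--\ref{simple} give (i) and (ii).

Let $C\in D^b(Q\mMod)$. We define singular supports in $D^b(Q\mMod)$ by
restricting along $\Gamma\to Q$. The objects with singular support contained
in $\Sigma(C)$ form a thick subcategory that contains $C$. By
Proposition \ref{finite}, there is an integer $c\not\in\Sigma(C)$, and $V_c$
is not in that subcategory. So, $C$ is not a classical generator.

Finally, if the image of $C$ were a classical generator of
$D^b(Q\mMod)/Q\mperf$, then $C\oplus Q$ would be one of $D^b(Q\mMod)$.
\end{proof}

\subsubsection{}
\begin{cor}
\label{resolution}
Let $A$ be as in Theorem \ref{main}. Then, $D^b(A\mMod)$ is not equivalent
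to the category of perfect complexes of a dg algebra. There is no left
noetherian ring $E$ of finite global dimension with an idempotent $e$ such
that $eEe\simeq A$.
\end{cor}

\begin{proof}
A dg algebra is a classical generator of its category of perfect complexes,
whence the first assertion.

Assume $A=eEe$ and let $M$ be a finitely generated $E$-module. Every
$A$-submodule $N$ of $eM$ satisfies $N=e(EN)$, so $eM$ is a noetherian
$A$-module. The functor $M\mapsto eM$ is exact, and every $N\in A\mMod$ is
isomorphic to $e(Ee\otimes_AN)$. A finite projective resolution of
$Ee\otimes_AN$ gives a finite resolution of $N$ by direct summands of finite
sums of copies of $eE$. So, $eE$ is a classical generator of $D^b(A\mMod)$,
which is impossible.
\end{proof}

\begin{rem}
Our construction needs elements of infinite order in $k^\times$, so it gives
nothing over a finite field. It does not provide a connected graded example
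either. We also leave open whether the bounded derived category of a
finitely generated noetherian algebra can have a classical generator and
still have infinite dimension.
\end{rem}

\end{document}
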